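# Atom holography beyond the healing length

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that Bose-Einstein condensates can turn an atomic beam into a replica of an unknown optical wave front with an efficiency arbitrarily close to one, whatever their healing length, their trap profile, or the sign of the optical detuning. The writing light and the reading atoms pass through matched random diffusers in a sequence of $m$ thin holograms. For ideal diffusers the averaged image is exactly the object on a uniform background, with no twin image. The fraction of atoms that miss the replica is of order $1/m$, and collisions rule out a faster law. For flat condensates we obtain an explicit bound that is independent of the object and of the number of pixels. For large holograms, three phase plates per diffuser suffice.

## I. Introduction

A hologram stores the amplitude and phase of a wave and returns them to a reading beam [1]. When that beam consists of atoms, the result is a material copy of the wave front, which is of interest for lithography and for the preparation of matter waves. If the desired pattern is known, one can compute a mask [2,3] or a sequence of laser pulses [4] that produces it. Holography in the original sense asks for more: the object is unknown, and the apparatus must record it by interference, without measurement or computation.

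Zobay, Goldstein, and Meystre proposed to record such a hologram in the density of a Bose-Einstein condensate and to read it with atoms that scatter off this density [5]. Their scheme requires a density that follows the light intensity. They therefore need a flat condensate, an attractive light shift, and a healing length $\xi$ well below the fringe spacing. The image appears at first order in the phase shift of the reading atoms. It thus contains a small part of the beam, and it comes with a twin image.

Later work has addressed these restrictions separately. Soroko dispensed with the recording medium and found that the light field itself can act as a thick hologram with an efficiency of up to 100% [6]. His solution is perturbative. It requires a weak object beam, atoms with the momentum of the reference photons, and a Rabi frequency that decreases with the spacing of the object's modes. Ölschläger *et al.* found excited condensate states whose density follows the intensity exactly [7]. The stability of these states, however, typically requires a mean-field energy above the recoil energy, and hence again a short healing length. We know of no scheme that gives an efficient and faithful replica when the recording itself is blurred and nonlinear.

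The purpose of this paper is to provide one. We prove that $m$ thin condensate holograms transfer a reading atom into the object mode with probability $1-O(1/m)$, and that none of the three recording conditions of Ref. [5] is needed. The healing length determines how many holograms are required, but no longer limits the resolution.

Two ideas are involved. The first is to scramble the light differently for each hologram, to scramble the atoms in the same way, and to unscramble them afterwards. Symmetry then prevents the errors of the medium from adding up coherently. The second is that the variational principle for the equilibrium state forces the useful signal to be nonzero.

Several ingredients have precedents. Stacks of thin holograms are familiar in optics [8]. A nonlinearity driven by random signals is known to act as a gain plus noise [9], and random masks have been used to remove the dependence of an imaging system on its aberrations [10]. Averaging over unitary matrices is a standard tool of quantum information theory [11]. Our sequence is also related to density-matrix exponentiation [12] and to random product formulas [13], in which the elementary operations are known. Here the response of the medium need not be known.

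Section II describes the scheme and derives its efficiency for a general condensate. Section III works out the case of flat condensates of arbitrary healing length, including diffusers made of a few phase plates. Section IV contains our conclusions.

## II. Holographic imaging through matched diffusers

### A. Principle of the scheme

We describe light and atoms by the same $D\ge3$ transverse modes. In the plane of a condensate these are orthonormal functions $e_k(\mathbf x)$, and an aperture $P$ projects onto their span. One mode, $R$, serves as the reference. The object wave $O$ is an arbitrary unit vector orthogonal to $R$. Only its power must be known, so that the reference can be given the same power. The writing field is
$$
E=(R+O)/\sqrt2 . \tag{1}
$$

A diffuser is a lossless element that applies a unitary $D\times D$ matrix $V$. Paraxial light and matter waves obey the same propagation law, so an optical diffuser made of phase plates and lenses has an atom-optical counterpart with the same $V$. Until Sec. III D we consider ideal diffusers, for which $V$ is uniformly (Haar) distributed over the unitary group. They can be built from beam splitters and phase shifters [14]. We write $\mathbb E$ for the average over diffusers.

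The set-up has $m$ stages with independent diffusers $V_1,\dots,V_m$. In stage $j$, a part of the writing beam illuminates a pancake-shaped condensate with the field $w_j=V_jE$. The reading atoms enter in the mode $R$. In each stage they traverse the diffuser, the condensate, the aperture, and the inverse diffuser. Stage $j$ therefore acts on them as
$$
K_j=V_j^\dagger P\,\tau_{w_j}V_j , \tag{2}
$$
where $\tau_w(\mathbf x)$ is the transmission of the condensate.

As in Ref. [5], we assume that the reading atoms do not feel the writing light, that they interact with the condensate by $s$-wave scattering, and that the thin-hologram approximation holds. Let $n_c\nu_w(\mathbf x)$ be the equilibrium column density in the field $w$, where $n_c$ is a fixed unit. The forward scattering amplitude $-a(1-ika)$ gives
$$
\tau_w=\exp\left[-(i\beta+\zeta\beta^2)\,\nu_w\right],\qquad
\beta=\frac{2\pi a n_c}{k},\qquad \zeta=\frac{k^2}{2\pi n_c}. \tag{3}
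$$
Here $a>0$ is the scattering length between reading and condensate atoms, $k$ is their relative wave number, and $\zeta\beta=ka\ll1$. For $\zeta=0$, Eq. (3) is the phase grating of Ref. [5]. The additional term removes the atoms that collide with cross section $4\pi a^2$, and we count these atoms as lost. We shall not linearize Eq. (3).

Our figure of merit is
$$
F=\mathbb E\,\bigl|\langle O|K_m\cdots K_1|R\rangle\bigr|^2 , \tag{4}
$$
the probability that a reading atom leaves in the object mode. It is a lower bound on both the diffraction efficiency and the fidelity of the image.

### B. Condensates as recording media

Whatever the object, $w=VE$ is uniformly distributed on the unit sphere. Its mean intensity is $\bar I(\mathbf x)=D^{-1}\sum_k|e_k(\mathbf x)|^2$. The only signal that we need from the medium is the correlation between intensity and density,
$$
\gamma=\frac{D}{D-1}\,\mathbb E\int d^2x\,\bigl(|w|^2-\bar I\bigr)\,\nu_w . \tag{5}
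$$
This number does not depend on the object and can be calibrated once. We assume that the densities $\nu_w$ are bounded, and show that $\gamma\neq0$.

The equilibrium state minimizes a functional of the form $G_0-\lambda\int|w|^2\nu$. Here $G_0$ contains the kinetic, trap, and interaction energies, and $\lambda\ne0$ is positive for an attractive light shift and negative for a repulsive one. Consider two fields $w$ and $w'$, and use the equilibrium state of each as a trial state for the other. Adding the two inequalities gives
$$
\lambda\int d^2x\,\bigl(|w|^2-|w'|^2\bigr)(\nu_w-\nu_{w'})\ge0 . \tag{6}
$$

Equality means that one state minimizes both functionals. For a Gross-Pitaevskii ground state, the same positive wave function then solves the equation in both potentials, so $|w|^2-|w'|^2$ is constant across the cloud. For an exact many-body Gibbs state the two Hamiltonians must differ by a constant, with the same conclusion. This is the argument of Hohenberg, Kohn, and Mermin [15].

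For independent $w$ and $w'$, the average of the integral in Eq. (6) equals $2(D-1)\gamma/D$. If the light can form fringes on the cloud at all, the inequality is strict for an open set of pairs. Hence
$$
\lambda\gamma>0 . \tag{7}
$$
This holds for any trap, any healing length, and either sign of the detuning. It also holds at finite temperature.

### C. Reading from a sequence of condensates

We first determine the form of the image. Let $S$ be a unitary matrix that fixes both $R$ and $O$. Replacing every $V_j$ by $V_jS$ changes neither the distribution of the diffusers nor the fields $w_j$, and it turns $K_j$ into $S^\dagger K_jS$. The averaged density matrix of the outgoing atoms therefore commutes with every such $S$. By Schur's lemma, its restriction to the modes orthogonal to $R$ is
$$
\rho_{\rm im}=(F-b)\,|O\rangle\langle O|+b\,\mathbb 1,\qquad 0\le b\le\frac{1-F}{D-2}. \tag{8}
$$
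Thus *the averaged image consists exactly of the object and a uniform incoherent background*. There is no twin image, blurring, or distortion, for any $m$ and any response of the medium.

To find $F$, we consider the mean stage $T=\mathbb E K_j$. By the same argument it commutes with all unitary matrices that fix $E$, so that
$$
T=t_1|E\rangle\langle E|+t_0\bigl(\mathbb 1-|E\rangle\langle E|\bigr). \tag{9}
$$
The stages are independent, and the mean square of an amplitude is at least the square of its mean. With Eq. (1) we obtain
$$
F\ge\bigl|\langle O|T^m|R\rangle\bigr|^2=\tfrac14\,\bigl|t_1^m-t_0^m\bigr|^2 . \tag{10}
$$

The eigenvalues follow from $t_1=\langle E|T|E\rangle$ and $\operatorname{tr}T=t_1+(D-1)t_0$. They are
$$
t_i=\mathbb E\int d^2x\;p_i\,\tau_w,\qquad p_1=|w|^2,\qquad p_0=\frac{D\bar I-|w|^2}{D-1}. \tag{11}
$$
Both weights integrate to one, and both are non-negative, $p_0$ by the Cauchy-Schwarz inequality. Each therefore defines a probability distribution for the density $\nu_w(\mathbf x)$ met by an atom. We denote its mean by $\bar\nu_i$ and its variance by $\sigma_i^2$. Comparison with Eq. (5) shows that
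$$
\bar\nu_1-\bar\nu_0=\gamma . \tag{12}
$$
An atom in the mode $E$ follows the bright spots of the light in every stage, and so meets a different mean density than an atom in an orthogonal mode.

Let $X_i$ be the sum of $m$ independent samples from distribution $i$. Then $t_i^m$ is the mean of $\exp[-(i\beta+\zeta\beta^2)X_i]$. Since $e^{-x}\cos y\ge1-x-y^2/2$ for $x\ge0$,
$$
\operatorname{Re}\left[e^{im\beta\bar\nu_i}\,t_i^m\right]\ge1-m\beta^2\left(\zeta\bar\nu_i+\tfrac12\sigma_i^2\right). \tag{13}
$$
We now choose the scattering length such that
$$
m\beta|\gamma|=\pi , \tag{14}
$$
which is possible because of Eq. (7). The phase factors in Eq. (13) for $i=0$ and $i=1$ then have opposite signs. Consequently $|t_1^m-t_0^m|/2$ is at least the average of the two right-hand sides. Inserting this in Eq. (10) and using $(1-x)^2\ge1-2x$, we arrive at our main result,
$$
\boxed{\;1-F\le\frac{\pi^2}{2m\gamma^2}\left[\sigma_0^2+\sigma_1^2+2\zeta(\bar\nu_0+\bar\nu_1)\right].\;} \tag{15}
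$$
For given condensates and a given reading velocity, the right-hand side depends neither on the object nor, apart from the factor $1/m$, on the number of stages. *Every object is therefore reconstructed with an efficiency that tends to one.* In this limit the sequence acts, up to a phase, as the reflection $\mathbb 1-2|E\rangle\langle E|$, which maps $R$ to $-O$.

The diffusers need not be changed from one atom to the next. By Markov's inequality, for a given object a single fixed draw has a deficit of at most $(1-F)/p$ with probability at least $1-p$.

### D. The limit set by collisions

No other arrangement converges faster than $1/m$. To see this we adapt the argument used for minimal-absorption measurements [16]. Consider $m$ passages through condensates with densities between $\nu_{\min}>0$ and $\nu_{\min}+\Delta$, a common $\zeta$, and arbitrary strengths $\zeta|\beta_j|\le1$. The writing optics is arbitrary. Between passages we allow any passive atom optics that is independent of the object, including paths that bypass a condensate.

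Let $\tau$ and $\tau'$ be the transmissions in one passage for two orthogonal objects $O$ and $O'$. Equation (3) gives
$$
|\tau-\tau'|^2\le2\beta_j^2\Delta^2e^{-2\zeta\beta_j^2\nu_{\min}}\le\frac{\Delta^2}{\zeta\nu_{\min}}\bigl(1-|\tau|^2\bigr), \tag{16}
$$
where we used $xe^{-x}\le1-e^{-x}$. Let $L_j$ be the probability of a collision in passage $j$ for the object $O$. This passage increases the norm distance between the two atomic waves by at most $\Delta(L_j/\zeta\nu_{\min})^{1/2}$, and passive optics cannot increase it.

If both objects are reconstructed with probability at least $F$, then $\sum_jL_j\le1-F$. By the Cauchy-Schwarz inequality, the squared final distance is at most $m\Delta^2(1-F)/\zeta\nu_{\min}$. On the other hand, projecting both waves on $O$ shows that the distance is at least $\sqrt F-\sqrt{1-F}$, which exceeds $1/\sqrt2$ for $F\ge0.95$. For random settings, the same statements hold for the mean loss and the root-mean-square distance. Hence
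$$
1-F\ge\min\left\{0.05,\ \frac{\zeta\nu_{\min}}{2m\Delta^2}\right\}. \tag{17}
$$
The power of $m$ in Eq. (15) is thus optimal.

## III. Example: Flat condensates of arbitrary healing length

We now bound the quantities in Eq. (15) for a Gross-Pitaevskii ground state. We use neither the Thomas-Fermi approximation nor linear response.

### A. Optical potentials

Consider a square cell of side $d\ell$ with periodic boundary conditions, where $\ell$ is the pixel size. The modes are the $D=d^2\ge25$ plane waves $e^{i\mathbf q\cdot\mathbf x}$ of a $d\times d$ block with $|q_x|,|q_y|\le\pi/\ell$. We normalize the area of the cell to one in all integrals, so that $\bar I=1$. Angular brackets denote the average over both the cell and the diffuser.

The intensity $I=|w|^2$ is a speckle pattern. The Fourier amplitudes of a uniformly distributed unit vector have independent uniform phases, and $\mathbb E|w_{\mathbf q}|^2|w_{\mathbf q'}|^2=1/D(D+1)$ for $\mathbf q\ne\mathbf q'$. Summing over pairs of wave vectors gives
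$$
C^2\equiv\langle(I-1)^2\rangle=\frac{D-1}{D+1},\qquad
\langle|\nabla I|^2\rangle=\frac{4\pi^2}{3\ell^2}\,C^2 . \tag{18}
$$

We also need the tails of $I$. Multiplying $w$ by an independent random length of unit mean square produces a Gaussian field, whose intensity is exponentially distributed. By Jensen's inequality, $\langle f(I)\rangle\le\int_0^\infty f(x)e^{-x}dx$ for every convex $f$. With $x_+=\max(x,0)$ and $h\ge0$, it follows that
$$
\langle(I-h)_+\rangle\le e^{-h},\qquad
\langle(I-h)_+^2\rangle\le2e^{-h},\qquad
\langle(I-1)_+^4\rangle\le24/e . \tag{19}
$$

### B. The writing process

We take an attractive light shift and a chemical potential fixed by a reservoir. Let $n_c$ be the column density under uniform illumination of the same power, $\mu$ the corresponding mean-field energy, and $\xi=\hbar/\sqrt{2M\mu}$ the healing length for condensate atoms of mass $M$. The ground state $\psi=\sqrt\nu>0$ minimizes the cell average of
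$$
\xi^2|\nabla\psi|^2+\tfrac12\psi^4-U\psi^2,\qquad U=1+s(I-1), \tag{20}
$$
and satisfies
$$
\nu-U=\xi^2\,\nabla^2\psi/\psi . \tag{21}
$$
Here $s$ is the mean light shift in units of $\mu$, and we assume $0<s\le1/2$. The healing length will enter through
$$
\Lambda=1+\frac{4\pi^2\xi^2}{3\ell^2}. \tag{22}
$$
The regime of Ref. [5] is $\Lambda\simeq1$. We write $y=\nu-1$ and $c=\langle(I-1)y\rangle$, so that $\gamma=Dc/(D-1)$.

We begin with a lower bound on the signal. Since $\psi^4/2-\psi^2\ge-1/2$, the averaged ground-state energy is at least $-1/2-sc$. For an upper bound we use the trial density $1+t(I-1)$ with $0<t\le1/2$. It is at least $1/2$ everywhere, so its kinetic term is at most $\xi^2t^2|\nabla I|^2/2$. By Eq. (18), its averaged energy is at most $-1/2+C^2(\Lambda t^2/2-st)$. Choosing $t=s/\Lambda$ gives $c\ge C^2s/2\Lambda$, that is,
$$
\gamma\ge\frac{D}{D+1}\,\frac{s}{2\Lambda}\ge\frac{s}{2.08\,\Lambda}. \tag{23}
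$$

Next we bound the density fluctuations. At a minimum of $\psi$, Eq. (21) gives $\nu\ge U$. Hence everywhere
$$
\nu\ge1-s\ge1/2 . \tag{24}
$$
If $f(\psi^2)/\psi$ is a nondecreasing function of $\psi$, multiplying Eq. (21) by $f(\nu)$ and integrating by parts yields $\langle(\nu-U)f(\nu)\rangle\le0$. We apply this to $f=y$ and to $f=y_+^3$. With Hölder's inequality and Eq. (19) in the second case, we find
$$
\langle y^2\rangle\le sc,\qquad \langle y_+^4\rangle\le s^4\langle(I-1)_+^4\rangle\le24s^4/e . \tag{25}
$$
The first of these relations, together with $c\le C\langle y^2\rangle^{1/2}$, gives $\langle y^2\rangle\le s^2C^2$ and $\gamma\le s$. Since $\bar\nu_0=\langle\nu\rangle-\gamma/D\le1+s$, we obtain
$$
\bar\nu_0+\bar\nu_1\le2+3s\le7/2 . \tag{26}
$$

A variance is at most the mean square deviation from any constant. As $p_0\le D/(D-1)$, Eq. (25) gives $\sigma_0^2\le s\gamma$.

For $\sigma_1^2$ we use $I\le h+(I-h)_+$ and, from Eq. (24), $y^2\le s^2+y_+^2$. The Cauchy-Schwarz inequality and Eqs. (19) and (25) lead to
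$$
\sigma_1^2\le\langle Iy^2\rangle\le h\,sc+s^2e^{-h}+s^2\sqrt{48/e}\;e^{-h/2}\le h\,s\gamma+5.3\,s^2e^{-h/2}. \tag{27}
$$
We choose $h=2\ln\Lambda+4$. By Eq. (23), the last term is then below $2s\gamma$. Altogether,
$$
\sigma_0^2+\sigma_1^2\le(2\ln\Lambda+7)\,s\gamma . \tag{28}
$$

### C. The reading process

Inserting Eqs. (23), (26), and (28) into Eq. (15), we obtain
$$
\boxed{\;1-F\le\frac1m\left[11\,\Lambda\,(2\ln\Lambda+7)+\frac{150\,\zeta\Lambda^2}{s^2}\right].\;} \tag{29}
$$
This bound holds for every object and every ratio $\xi/\ell$, and it is independent of the number of pixels. For $\xi\gg\ell$, the first term is proportional, up to a logarithm, to the number of pixels in an area $\xi^2$. The second term is due to collisions.

The physical reason for this behavior is as follows. In linear response, a single condensate attenuates a fringe of wave number $q$ by the factor $(1+q^2\xi^2/2)^{-1}$, which erases the fine details of an ordinary hologram. A diffuser, however, spreads every detail of the object over all fringes, including the coarse ones that the condensate can follow. Each stage thus records a small part of every detail, and these parts add coherently.

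The constants in Eq. (29) are generous, as the Thomas-Fermi limit shows. There $\nu=U$ for all $s\le1$, and for $D\to\infty$ the intensity is exponentially distributed. One finds
$$
\gamma=s,\qquad\sigma_0^2=s^2,\qquad\sigma_1^2=2s^2,\qquad\bar\nu_0+\bar\nu_1=2+s .
$$
For $\zeta=0$ and up to a common phase, $t_0=(1+i\alpha)^{-1}$ and $t_1=(1+i\alpha)^{-2}$, with $\alpha=\beta s=\pi/m$. Equation (10) becomes
$$
F\ge\frac{\bigl|1-(1+i\alpha)^{-m}\bigr|^2}{4(1+\alpha^2)^m}=1-\frac{3\pi^2}{2m}+O(m^{-2}), \tag{30}
$$
which agrees with Eq. (15) to leading order.

For the sodium parameters of Ref. [5], $n_c\simeq7\times10^{14}\,\mathrm{m^{-2}}$ and a reading velocity of $0.1$ m/s give $\zeta\simeq0.08$. In the same limit and with $s=1$, the right-hand side of Eq. (15) is about $17/m$. Some 170 stages then give $F\ge0.9$, and Eq. (14) calls for a scattering length of about $0.1$ nm.

### D. Diffusers made of three phase plates

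An ideal diffuser has $D^2$ parameters. For large holograms it can be replaced by
$$
V=\mathcal D_3\,\mathcal F\,\mathcal D_2\,\mathcal F\,\mathcal D_1 . \tag{31}
$$
Here $\mathcal F$ is the two-dimensional discrete Fourier transform, and the $\mathcal D_n$ are plates with independent uniform phases in their $D$ pixels. The last plate acts on the plane-wave amplitudes that reach the condensate.

Such sequences are known to reproduce low moments of ideal diffusers [17]. This is not sufficient here, because the density is not a polynomial in the light field. We show that nevertheless, *for fixed $\ell$, $\xi$, $s$, $\zeta$, and $m$, Eq. (29) holds for the diffusers (31) up to a term that vanishes as $D\to\infty$, uniformly in the object.* We keep the value of $\beta$ given by Eq. (14) for ideal diffusers, which is bounded by Eq. (23). The proof combines the locality of the condensate with the Gaussian statistics of the speckle.

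*Locality.* Extend two ground states $\psi_1$ and $\psi_2$, in potentials $U_1$ and $U_2$, periodically to the plane. Let $\omega(\mathbf x)\propto e^{-|\mathbf x|/\xi}$ be a normalized weight, and set $\delta\nu=\nu_1-\nu_2$, $\delta U=U_1-U_2$, and $\eta=\ln(\psi_1/\psi_2)$. We subtract the two equations (21), multiply by $\omega\,\delta\nu$, and integrate by parts. This gives a weighted form of an identity of Brezis and Oswald [18],
$$
\int\omega\,\delta\nu\,(\delta\nu-\delta U)=-\xi^2\int\left[\omega(\nu_1+\nu_2)|\nabla\eta|^2+\delta\nu\,\nabla\omega\cdot\nabla\eta\right]\le\frac14\int\omega\,\delta\nu^2 . \tag{32}
$$
In the last step we completed the square and used $|\nabla\omega|=\omega/\xi$ and $\nu_1+\nu_2\ge1$. Hence, whatever the size of the cell,
$$
\|\delta\nu\|_{L^2(\omega)}\le\tfrac43\,\|\delta U\|_{L^2(\omega)} . \tag{33}
$$

*Speckle statistics.* Let $\varphi$ be any unit vector, and set $w=VE$ and $w'=V\varphi$. A translation of both fields can be absorbed in $\mathcal D_3$, so their joint distribution is translation invariant. The mean stage therefore satisfies
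$$
\langle\varphi|T|\varphi\rangle=\mathbb E\int\omega\,|w'|^2\,\tau_w\equiv\Phi(E,\varphi). \tag{34}
$$
Consider any sequence with $D\to\infty$ along which $\langle\varphi|E\rangle$ converges. We claim that $(w,w')$ converges in distribution in $L^4(\omega)$ to a pair of Gaussian fields determined by this limit alone.

Write $u=\mathcal F\mathcal D_1E$ and $z=\mathcal F\mathcal D_2u$, and define $u'$ and $z'$ from $\varphi$ in the same way. A sum of terms with independent uniform phases has a fourth moment of at most twice its squared variance. Thus $\mathbb E\sum|u_n|^4\le2/D$, and likewise for $u'$, $z$, and $z'$.

Fix the first two plates. The integrals of $w$ and $w'$ against smooth test functions of compact support are then sums of independent, circularly symmetric terms. Their covariances have the form $\sum_{\mathbf q}f(\mathbf q)z_{\mathbf q}z_{\mathbf q}'^*$, or the same with two primed or two unprimed factors, where $f$ is bounded and continuous.

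The average of this sum over $\mathcal D_2$ is $\langle\varphi|E\rangle D^{-1}\sum_{\mathbf q}f(\mathbf q)$, which converges as a Riemann sum. Its variance over $\mathcal D_2$ is
$$
\sum_{n\ne n'}|u_n|^2|u'_{n'}|^2|\hat f_{n'-n}|^2\le\max|f|^2\Bigl(\sum|u_n|^4\sum|u'_n|^4\Bigr)^{1/2}. \tag{35}
$$
Here $\hat f$ are the entries of the circulant matrix $\mathcal F^\dagger f\mathcal F$, and we used the Cauchy-Schwarz inequality and Parseval's identity. The right-hand side has a mean of at most $2\max|f|^2/D$, so the covariances converge in probability. Since the sums of $|z_{\mathbf q}|^4$ and $|z'_{\mathbf q}|^4$ tend to zero in probability, Lyapunov's central limit theorem gives the Gaussian limit for all test integrals.

Moreover, $\mathbb E|w(\mathbf x)|^4\le2$ and $\mathbb E|\nabla w(\mathbf x)|^2\le2\pi^2/\ell^2$ at every point, and the same holds for $w'$. On a disk $H^1$ embeds compactly in $L^4$, and the mean contribution from outside a large disk is uniformly small. The distributions are therefore tight in $L^4(\omega)$, which proves the claim [19].

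*Comparison with ideal diffusers.* Take two sequences of pairs $(E,\varphi)$ with equal inner products, which we may assume to converge by passing to a subsequence. Their fields have the same limiting distribution. They can thus be realized jointly so that their distance in $L^4(\omega)$ tends to zero in probability [19].

The potentials then approach each other in $L^2(\omega)$, and so do the densities, by Eq. (33). Since $\tau_w$ is a bounded Lipschitz function of $\nu_w\ge0$, the difference of the two integrals in Eq. (34) tends to zero in probability. Both integrals have a second moment of at most 2, so the difference of their means also tends to zero. The sequences were arbitrary. Hence $\Phi(E,\varphi)-\Phi(V'E,V'\varphi)\to0$, uniformly in $E$, in $\varphi$, and in the unitary matrix $V'$.

An ideal diffuser followed by the diffuser (31) is again ideal. Averaging over $V'$ therefore shows that $\langle\varphi|T-T_{\rm ideal}|\varphi\rangle\to0$ uniformly. The norm of a matrix is at most twice the largest modulus of its expectation values, and both matrices have norm at most one. Thus
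$$
\|T^m-T_{\rm ideal}^m\|\le m\,\|T-T_{\rm ideal}\|\to0 . \tag{36}
$$
The inequality $F\ge|\langle O|T^m|R\rangle|^2$ requires only independent stages, and Eq. (29) was derived from its right-hand side. This proves the statement.

## IV. Summary and conclusions

We have shown that a condensate need not record a hologram faithfully in order to reconstruct it faithfully. With matched diffusers, any correlation between intensity and density is sufficient, and equilibrium guarantees such a correlation. An unknown wave front is then copied to an atomic beam with an efficiency that approaches one at the optimal rate $1/m$. The copy includes details smaller than the healing length, and the trap profile and the sign of the detuning affect only the number of stages.

These results establish what is possible in principle within the thin-hologram model (3). They call for many passages, a small scattering length, and nearly lossless atom optics matched to the optical diffusers, all of which are demanding. The pixel size at the condensate also remains limited by the optical wavelength and by the thickness of the cloud.

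Two questions are left open. Our upper and lower bounds agree in their dependence on $m$ only, so the best possible dependence on $\xi/\ell$ is not known. We have also not determined how fast three-plate diffusers approach ideal ones as the hologram grows.
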